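\documentclass[10pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corol}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{mydef}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Len}{\mathcal{L}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Kapp}{\vec{\kappa}}
\newcommand{\eps}{\varepsilon}
\newcommand*\diff{\mathop{}\!\mathrm{d}}

\title{A shooting proof of the \L ojasiewicz-Simon\\
gradient inequality for open elastic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dall'Acqua, Pozzi and Spener proved that the elastic energy of clamped curves
in $\R^d$ satisfies a \L ojasiewicz-Simon gradient inequality, and that the
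reparametrized elastic flow converges to an elastica. We give a short proof of
both results that needs neither the second variation nor Fredholm theory. A
curve is compared, by Gronwall's lemma, with the elastica having the same length
and the same Cauchy data at one endpoint. This reduces the problem to the
classical \L ojasiewicz inequality for one explicit function of $2d-1$ real
variables.
\end{abstract}

\section{Introduction}

The $L^2$-gradient flow of the length-penalized elastic energy exists for all
times, both for closed curves \cite{DKS} and for open curves with clamped ends
\cite{Lin}. The estimates behind these results give convergence along sequences
of times. For clamped curves, convergence of the whole flow was established by
Dall'Acqua, Pozzi and Spener \cite{DPS} by means of a \L ojasiewicz-Simon
gradient inequality. The purpose of this paper is to obtain their inequality and
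their convergence theorem from ordinary differential equations.

Let $d\geq2$, $I=[0,1]$, and let $f:I\to\R^d$ be a regular curve. We write
$\diff s=|f_x|\diff x$, $\partial_s=|f_x|^{-1}\partial_x$, $\tau=\partial_sf$,
$\Kapp=\partial_s\tau$ and
$\nabla_s\phi=\partial_s\phi-(\partial_s\phi\cdot\tau)\tau$. For $\lambda\geq0$ put
\[
\E(f)=\frac12\int_I|\Kapp|^2\diff s,\qquad \Len(f)=\int_I\diff s,\qquad
\E_\lambda=\E+\lambda\Len .
\]
The functional $\E_\lambda$ has the $L^2$-gradient (see Appendix~\ref{app:var})
\begin{equation}\label{eq:grad}
\nabla_{L^2}\E_\lambda(f)=\nabla_s^2\Kapp+\tfrac12|\Kapp|^2\Kapp-\lambda\Kapp ,
\end{equation}
and $f$ is called a critical point, or an elastica, if \eqref{eq:grad} vanishes.
Given points $f_\pm\in\R^d$ and unit vectors $T_\pm$, the clamped boundary
conditions are
\begin{equation}\label{eq:bc}
f(0)=f_-,\quad f(1)=f_+,\quad \partial_sf(0)=T_-,\quad \partial_sf(1)=T_+ ,
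\end{equation}
and the elastic flow is the problem
\begin{equation}\label{eq:flow}
\partial_tf=-\nabla_{L^2}\E_\lambda(f),\qquad
f(t,\cdot)\text{ satisfies \eqref{eq:bc}},\qquad f(0,\cdot)=f_0 .
\end{equation}
Solutions are provided by the existence part of a theorem of Lin.

\begin{thm}[{\cite[Theorem 1]{Lin}}]
If $\lambda>0$ and $f_0$ is a smooth regular curve satisfying \eqref{eq:bc},
then \eqref{eq:flow} has a global smooth solution.
\end{thm}

We give a new proof of the following result, which is \cite[Theorem 1.2]{DPS}.

\begin{thm}\label{thm:main}
Let $\lambda>0$ and let $f:[0,\infty)\times I\to\R^d$ be a global smooth
solution of \eqref{eq:flow}. There are smooth diffeomorphisms
$\Phi(t,\cdot):I\to I$, $t>0$, and a smooth regular critical point $f_\infty$ of
$\E_\lambda$ satisfying \eqref{eq:bc}, such that
\[
\lim_{t\to\infty}\|f(t,\Phi(t,\cdot))-f_\infty\|_{L^2(I)}=0 .
\]
\end{thm}

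In \cite{DPS}, curves near a critical point are written as normal graphs. The
energy and its gradient are shown to be analytic on a Sobolev space, and the
second variation is computed and shown to be Fredholm. The gradient inequality
then follows from an abstract theorem of Chill \cite{Chill}. To deduce
convergence, the flow is restarted as a flow of graphs, which is kept near the
critical point with the help of parabolic Schauder estimates.

Parts of this scheme have since been shortened. Mantegazza and Pozzetta
\cite{MP} give a concise version for closed curves. Okabe and Schrader \cite{OS}
replace normal graphs by curves of constant speed, and Ahmedou and Jakob
\cite{AJ} treat normal graphs on the sphere directly in the energy space. For
clamped curves of fixed length, Rupp and Spener \cite{RS} simplify the
convergence argument by estimating the velocity of the constant speed
parametrization. In each of these works the inequality itself comes from an
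abstract theorem on analytic functionals with Fredholm second derivative.

Our strategy is to read \eqref{eq:grad} as an ordinary differential equation for
the curve, forced by the gradient. If the gradient has size $\eps$, the curve
lies within $O(\eps)$ of the elastica with the same length and the same Cauchy
data at $x=0$. This elastica is determined by a point $a\in\R^{2d-1}$, and it
misses the boundary conditions at $x=1$ by $O(\eps)$. Correcting its energy by
two boundary terms gives an analytic function $g$ with
\begin{equation}\label{eq:idea}
|\E_\lambda(f)-g(a)|\leq C\eps^2,\qquad |\nabla g(a)|\leq C\eps .
\end{equation}
Each estimate takes one integration by parts, and the classical \L ojasiewicz
inequality for $g$ finishes the proof. The resulting inequality holds near a
whole energy level, so the flow does not have to be trapped near a particular
critical point. For this reason we use no parabolic estimates, and not even the
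subconvergence proved in \cite{Lin}.

Several ingredients are borrowed. Deducing a gradient inequality from two
estimates like \eqref{eq:idea} is the idea of Simon \cite{Simon}, who constructs
$g$ by a Lyapunov-Schmidt reduction. The pendulum equation for the tangent of an
elastica goes back to Kirchhoff, and its first integrals are classical, see for
instance \cite{LS}. Lemma~\ref{lem:dg} is a case of Hamilton's formula for the
variation of the action. In Section~\ref{sec5}, Step~1 is \L ojasiewicz's
argument and Step~2 is the estimate of Rupp and Spener; both are proved in full.
Our contribution is the construction of $g$ by shooting, together with the proof
of \eqref{eq:idea}.

The closest precedent we know for this point of view is the work of Novaga and
Okabe \cite{NO} on planar curves. They use the analytic dependence of elasticae
on parameters to show that each energy level contains finitely many critical
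points, and they infer convergence without a gradient inequality. For $d\geq3$
such finiteness can fail, since rotations may preserve the boundary data.

Section~\ref{sec2} fixes notation and states the gradient inequality.
Section~\ref{sec3} treats the function $g$, and Section~\ref{sec4} passes from
$g$ to arbitrary curves. Theorem~\ref{thm:main} is proved in Section~\ref{sec5}.
The appendix states the two classical theorems that we quote and recalls the
first variation.

\section{Notation}\label{sec2}

We fix $\lambda\geq0$ and the data $f_\pm$, $T_\pm$.

\begin{mydef}
For $M>0$, let $\A_M$ be the set of regular curves $f\in H^4(I,\R^d)$ that
satisfy \eqref{eq:bc}, $\E(f)\leq M$ and $\Len(f)\leq M$. For such a curve put
\[
\eps(f):=\|\nabla_{L^2}\E_\lambda(f)\|_{L^2(\diff s)} .
\]
\end{mydef}

Constants $C$ may vary between occurrences. They may depend on $M$ and on the
other fixed data, but never on the curve $f\in\A_M$. Unless time is involved, we
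regard vector fields along $f$ as functions of the arc length
$s\in[0,\Len(f)]$, and a prime denotes $\partial_s$. Set
\[
P:=\nabla_s\Kapp+\big(\tfrac12|\Kapp|^2-\lambda\big)\tau,\qquad
\mu(v):=\tfrac32|v|^2-\lambda\quad\text{for }v\in\R^d .
\]
For $f\in H^4$ we have $\tau\in C^2$ and $P\in H^1$. Every normal field $\phi$
satisfies $\phi'=\nabla_s\phi-(\phi\cdot\Kapp)\tau$. Applying this to
$\phi=\Kapp$ and to $\phi=\nabla_s\Kapp$, we obtain
\begin{equation}\label{eq:forced}
\tau''=P-\mu(\tau')\,\tau,\qquad P'=\nabla_{L^2}\E_\lambda(f).
\end{equation}
In particular, $f$ is an elastica if and only if $P$ is constant.

We shall prove the gradient inequality in the following form.

\begin{thm}\label{thm:LS}
Let $\lambda\geq0$, $M>0$ and $e\in\R$. There are $\delta>0$, $C_1>0$ and
$\theta\in(0,\frac12]$ such that
\begin{equation}\label{eq:LS}
|\E_\lambda(f)-e|^{1-\theta}\leq C_1\,\eps(f)
\qquad\text{for all $f\in\A_M$ with $|\E_\lambda(f)-e|\leq\delta$.}
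\end{equation}
\end{thm}

The case $\lambda=0$ of the next statement is \cite[Theorem 2.4]{DPS}.

\begin{corol}
Let $\lambda\geq0$ and let $\bar f\in H^4(I,\R^d)$ be a regular critical point
of $\E_\lambda$. There are $\sigma>0$, $C_1>0$ and $\theta\in(0,\frac12]$ such
that every $\psi\in H^4\cap H^2_0(I,\R^d)$ with $\|\psi\|_{H^4}<\sigma$ satisfies
\[
|\E_\lambda(\bar f+\psi)-\E_\lambda(\bar f)|^{1-\theta}\leq
C_1\|\nabla_{L^2}\E_\lambda(\bar f+\psi)\|_{L^2(\diff s_{\bar f+\psi})} .
\]
\end{corol}

\begin{proof}
Apply Theorem~\ref{thm:LS} with the boundary data of $\bar f$,
$e=\E_\lambda(\bar f)$ and $M=\E(\bar f)+\Len(\bar f)+1$. The regular curves form
an open subset of $H^4$ on which $\E$ and $\Len$ are continuous. Hence
$\bar f+\psi\in\A_M$ and $|\E_\lambda(\bar f+\psi)-e|\leq\delta$ if $\sigma$ is
small.
\end{proof}

The proof of Theorem~\ref{thm:LS} has two steps. We first consider elasticae
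that may violate the boundary conditions at $x=1$, and then curves that satisfy
the boundary conditions but need not be elasticae.

\section{Proof of the \L ojasiewicz inequality for the reduced energy}\label{sec3}

Let $N=T_-^\perp\subset\R^d$ and $\Omega=(0,\infty)\times N\times N$, which we
view as an open subset of $\R^{2d-1}$.

\begin{mydef}
For $a=(L,k,n)\in\Omega$ put $p=n+(\frac12|k|^2-\lambda)T_-$, and let $u$ solve
\begin{equation}\label{eq:ode}
u''=p-\mu(u')\,u,\qquad u(0)=T_-,\quad u'(0)=k .
\end{equation}
Define the curve $\gamma_a(x)=f_-+\int_0^{Lx}u\diff s$, $x\in I$, and the vectors
\[
r_0=f_+-\gamma_a(1),\qquad r_1=T_+-u(L),\qquad q=u'(L).
\]
We call $r(a)=(r_0,r_1)$ the \emph{boundary defect}. The \emph{reduced energy} is
\begin{equation}\label{eq:g}
g(a)=\E_\lambda(\gamma_a)-p\cdot r_0+q\cdot r_1 .
\end{equation}
\end{mydef}

Lemma~\ref{lem:analytic} below shows that these objects are well defined. The
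aim of this section is the following estimate.

\begin{thm}\label{thm:reduced}
Let $K\subset\Omega$ be compact and $e\in\R$. There are $\eta>0$, $C_2>0$ and
$\theta\in(0,\frac12]$ such that
\[
|g(a)-e|^{1-\theta}\leq C_2|r(a)|
\qquad\text{for all $a\in K$ with $|g(a)-e|\leq\eta$.}
\]
\end{thm}

\begin{proof}
By Lemma~\ref{lem:analytic}, $g$ is analytic. Cover the compact set
$K\cap\{g=e\}$ by finitely many open sets on which the classical inequality
$|g-e|^{1-\theta_i}\leq C|\nabla g|$ holds (Theorem~\ref{thm:Loj}). On the rest
of $K$, which is compact, $|g-e|>\eta$ for some $\eta\in(0,1]$. If
$\theta\in(0,\frac12]$ is at most every $\theta_i$, we therefore have
$|g-e|^{1-\theta}\leq C|\nabla g|$ on $K\cap\{|g-e|\leq\eta\}$. Finally,
$|\nabla g|\leq C|r|$ on $K$ by Lemma~\ref{lem:dg}.
\end{proof}

\subsection{Analyticity}

\begin{lemma}\label{lem:analytic}
The solution of \eqref{eq:ode} exists on all of $\R$ and satisfies
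\begin{equation}\label{eq:integrals}
|u|=1,\qquad \tfrac12|u'|^2-p\cdot u=\lambda .
\end{equation}
The curve $\gamma_a$ is a smooth elastica with length $L$ and unit tangent $u$.
The maps $p,q,r,g$ and $(a,x)\mapsto\gamma_a(x)$ are real analytic.
\end{lemma}

\begin{proof}
Let $\alpha=|u|^2-1$ and $h=\frac12|u'|^2-p\cdot u-\lambda$. By \eqref{eq:ode},
\[
\tfrac12\alpha''=|u'|^2+u\cdot u''=-h-\mu(u')\alpha,\qquad
h'=u'\cdot(u''-p)=-\tfrac12\mu(u')\alpha' .
\]
This is a homogeneous linear system for $(\alpha,\alpha',h)$. Its initial values
vanish because $k,n\perp T_-$, and \eqref{eq:integrals} follows. Thus $u$ and
$u'$ are bounded, so the solution is global. Moreover, $\gamma_a$ has constant
speed $L$ and unit tangent $u$. Comparing \eqref{eq:ode} with \eqref{eq:forced},
we see that its field $P$ is the constant $p$. Hence $\gamma_a$ is an elastica.

The functions $u$, $u'$, $p$, $\int_0^su$ and $\int_0^s(\frac12|u'|^2+\lambda)$
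together solve a first order system with polynomial right-hand side, and their
initial values are polynomials in $(k,n)$. By Theorem~\ref{thm:ODE} they are
analytic in $(s,k,n)$. Evaluating at $s=L$ and at $s=Lx$ gives the last claim.
\end{proof}

\subsection{The first variation of \texorpdfstring{$g$}{g}}

\begin{lemma}\label{lem:dg}
On $\Omega$ we have $\diff g=-r_0\cdot\diff p+r_1\cdot\diff q$.
\end{lemma}

\begin{proof}
Write $E(a)=\E_\lambda(\gamma_a)=\int_0^L(\frac12|u'|^2+\lambda)\diff s$. By
\eqref{eq:g}, the claim is that $\diff E=p\cdot\diff r_0-q\cdot\diff r_1$. In the
direction of $L$, \eqref{eq:integrals} gives
\[
\partial_LE=\tfrac12|q|^2+\lambda=-p\cdot u(L)+|q|^2
=p\cdot\partial_Lr_0-q\cdot\partial_Lr_1 .
\]
Now let a dot denote a directional derivative in $(k,n)$. Then $\dot u(0)=0$ and
$u\cdot\dot u=0$, so \eqref{eq:ode} implies $u''\cdot\dot u=p\cdot\dot u$. Hence
\[
\dot E=\int_0^Lu'\cdot\dot u'\diff s
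=q\cdot\dot u(L)-p\cdot\int_0^L\dot u\diff s
=p\cdot\dot r_0-q\cdot\dot r_1 . \qedhere
\]
\end{proof}

\section{Proof of the \L ojasiewicz-Simon inequality for all curves}\label{sec4}

To a curve $f\in\A_M$ we attach its length and its Cauchy data,
\[
a(f)=(L,k,n):=\big(\Len(f),\,\Kapp(0),\,\nabla_s\Kapp(0)\big)\in\Omega .
\]
With this choice $p=P(0)$. So \eqref{eq:forced} and the Cauchy-Schwarz
inequality give
\begin{equation}\label{eq:Pp}
|P-p|\leq\sqrt M\,\eps(f)\qquad\text{on }[0,L].
\end{equation}

\begin{lemma}\label{lem:compact}
There is $\ell>0$ such that $\Len\geq\ell$ on $\A_M$. There is also a compact
set $K\subset\Omega$ such that $a(f)\in K$ and $\sup|\tau'|\leq C$ for all
$f\in\A_M$ with $\eps(f)\leq1$.
\end{lemma}

\begin{proof}
If $f_+\neq f_-$, take $\ell=|f_+-f_-|$. Otherwise $\int_0^L\tau\diff s=0$, so
\[
1=\Big|\frac1L\int_0^L\big(\tau(0)-\tau(s)\big)\diff s\Big|
\leq\int_0^L|\tau'|\diff s\leq\sqrt{2ML},
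\]
and we take $\ell=1/(2M)$.

Let $\eps(f)\leq1$. Since $\int_0^L|\mu(\tau')|\diff s\leq(3+\lambda)M$, we
obtain from \eqref{eq:forced} and \eqref{eq:Pp} that
\begin{equation}\label{eq:affine}
|\tau'(s)-(k+sp)|=\Big|\int_0^s\big(P-p-\mu(\tau')\tau\big)\Big|\leq C
\qquad\text{for }s\in[0,L].
\end{equation}
As $\|\tau'\|_{L^2}^2\leq2M$, the affine function $s\mapsto k+sp$ is bounded in
$L^2(0,\ell)$. All norms on the finite-dimensional space of affine functions are
equivalent, so $|k|+|p|\leq C$. Together with $|n|\leq|p|$ and $L\in[\ell,M]$,
this confines $a(f)$ to a compact subset of $\Omega$. The bound for $\tau'$ now
follows from \eqref{eq:affine}.
\end{proof}

\begin{lemma}\label{lem:compare}
Let $f\in\A_M$ with $\eps:=\eps(f)\leq1$, and let $u$ solve \eqref{eq:ode} for
$a=a(f)$. Then
\[
\sup_{[0,L]}|\tau-u|\leq C\eps,\qquad |r(a)|\leq C\eps,\qquad
|\E_\lambda(f)-g(a)|\leq C_3\eps^2,
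\]
with constants independent of $f$.
\end{lemma}

\begin{proof}
Put $w=\tau-u$, so that $w(0)=w'(0)=0$. By Lemma~\ref{lem:compact} and
\eqref{eq:integrals}, the pairs $(\tau,\tau')$ and $(u,u')$ stay in a fixed ball,
on which $(y,v)\mapsto\mu(v)y$ is Lipschitz. Subtracting \eqref{eq:ode} from
\eqref{eq:forced} and using \eqref{eq:Pp}, we find
$|w''|\leq C(\eps+|w|+|w'|)$. Since $L\leq M$, Gronwall's lemma yields
\begin{equation}\label{eq:w}
|w|+|w'|\leq C\eps\qquad\text{on }[0,L].
\end{equation}
The boundary conditions for $f$ say that $r_0=\int_0^Lw\diff s$ and $r_1=w(L)$.
This proves the first two estimates.

The curves $f$ and $\gamma_a$ have the same length. Integrating by parts and
using \eqref{eq:ode}, we get
\begin{align*}
\E_\lambda(f)-\E_\lambda(\gamma_a)
&=\int_0^L\big(u'\cdot w'+\tfrac12|w'|^2\big)\diff s\\
&=q\cdot r_1-p\cdot r_0+\int_0^L\big(\mu(u')\,u\cdot w+\tfrac12|w'|^2\big)\diff s .
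\end{align*}
Now $|u+w|=|u|=1$ implies $u\cdot w=-\frac12|w|^2$. By \eqref{eq:g} we arrive at
the identity
\[
\E_\lambda(f)-g(a)=\frac12\int_0^L\big(|w'|^2-\mu(u')|w|^2\big)\diff s ,
\]
and the third estimate follows from \eqref{eq:w}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:LS}]
Take $K$ from Lemma~\ref{lem:compact} and then $\eta,C_2,\theta$ from
Theorem~\ref{thm:reduced}. Choose $\delta\in(0,1]$ with
$\delta+C_3\delta^2\leq\eta$. Let $f\in\A_M$ satisfy
$|\E_\lambda(f)-e|\leq\delta$, and write $\eps=\eps(f)$, $a=a(f)$.

If $\eps>\delta$, then $|\E_\lambda(f)-e|^{1-\theta}\leq1\leq\eps/\delta$. If
$\eps\leq\delta$, then $a\in K$, and $|g(a)-e|\leq\eta$ by
Lemma~\ref{lem:compare}. That lemma and Theorem~\ref{thm:reduced} give
\begin{align*}
|\E_\lambda(f)-e|^{1-\theta}
&\leq|g(a)-e|^{1-\theta}+|\E_\lambda(f)-g(a)|^{1-\theta}\\
&\leq C_2|r(a)|+(C_3\eps^2)^{1-\theta}\leq C\eps ,
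\end{align*}
because $\eps\leq1$ and $2(1-\theta)\geq1$.
\end{proof}

\section{Main result: convergence to elastica}\label{sec5}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $\eps(t)=\eps(f(t))=\|\partial_tf\|_{L^2(\diff s)}$. By \eqref{eq:firstvar},
\[
\frac{\diff}{\diff t}\E_\lambda(f(t))=-\eps(t)^2 .
\]
Hence $\E_\lambda(f(t))$ decreases to some $e\geq0$, and for $t\geq1$ we have
$f(t)\in\A_M$ with $M=(1+\lambda^{-1})\E_\lambda(f(1))$.

\medskip\noindent
\emph{Step 1: the velocity is integrable in time.}
Let $H(t)=\E_\lambda(f(t))-e$. Take $\delta,C_1,\theta$ from
Theorem~\ref{thm:LS} and choose $t_0\geq1$ with $H(t_0)\leq\delta$. At every time
$t\geq t_0$ with $H(t)>0$, \eqref{eq:LS} gives
\[
-\frac{\diff}{\diff t}H^\theta=\theta H^{\theta-1}\eps^2
\geq\frac{\theta}{C_1}\,\eps .
\]
If $H$ reaches zero, then $H$ and $\eps$ vanish from that time on. In either case
\begin{equation}\label{eq:L1}
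\int_t^\infty\eps(\xi)\diff\xi\leq\frac{C_1}{\theta}H(t)^\theta
\qquad\text{for }t\geq t_0 .
\end{equation}

\medskip\noindent
\emph{Step 2: the constant speed parametrizations converge.}
Let
\[
s(t,x)=\int_0^x|f_x(t,\xi)|\diff\xi,\qquad L(t)=s(t,1),\qquad
\Psi(t,x)=\frac{s(t,x)}{L(t)} ,
\]
and let $\Phi(t,\cdot)$ be the inverse of the diffeomorphism $\Psi(t,\cdot)$ of
$I$. By the implicit function theorem $\Phi$ is smooth in both variables. Put
$\tilde f(t,y)=f(t,\Phi(t,y))$.

The velocity $\partial_tf$ is normal, so
$\partial_t|f_x|=\tau\cdot\partial_x\partial_tf=-(\Kapp\cdot\partial_tf)|f_x|$. By
the Cauchy-Schwarz inequality, $|\partial_ts|$ and $|\partial_tL|$ are at most
$\sqrt{2M}\,\eps$. Differentiating $f(t,x)=\tilde f(t,\Psi(t,x))$ in $t$ and
using $(\partial_y\tilde f)(t,\Psi)=L\tau$, we obtain
\[
(\partial_t\tilde f)(t,\Psi)=\partial_tf-(\partial_ts-\Psi\,\partial_tL)\,\tau .
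\]
Under the substitution $y=\Psi(t,x)$ we have $\diff y=\diff s/L$, and $L\geq\ell$
by Lemma~\ref{lem:compact}. Therefore
\begin{equation}\label{eq:speed}
\|\partial_t\tilde f(t)\|_{L^2(I)}\leq\big(\ell^{-1/2}+2\sqrt{2M}\big)\eps(t)
\qquad\text{for }t\geq1 .
\end{equation}
By \eqref{eq:L1} and \eqref{eq:speed}, $\tilde f(t)$ has a limit $f_\infty$ in
$L^2(I)$ as $t\to\infty$.

\medskip\noindent
\emph{Step 3: the limit is a clamped elastica.}
By \eqref{eq:L1} there are times $t_j\to\infty$ with $1\geq\eps(t_j)\to0$. By
Lemma~\ref{lem:compact} we may assume that $a_j=a(f(t_j))$ converges to some
$a\in K$. In terms of arc length, $\tilde f(t,y)=f_-+\int_0^{L(t)y}\tau\diff s$.
Thus Lemma~\ref{lem:compare} gives
\[
\sup_I|\tilde f(t_j)-\gamma_{a_j}|+|r(a_j)|\leq C\eps(t_j)\to0 .
\]
It follows that $f_\infty=\gamma_a$ and $r(a)=0$. By Lemma~\ref{lem:analytic},
$f_\infty$ is a smooth regular critical point of $\E_\lambda$, and it satisfies
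\eqref{eq:bc} because $r(a)=0$.
\end{proof}

\begin{remark}
The rates of convergence in \cite[Section 5]{DPS} follow as well. For
$t\geq t_0$ we have $\frac{\diff}{\diff t}H\leq-C_1^{-2}H^{2(1-\theta)}$ by
\eqref{eq:LS}, and $\|\tilde f(t)-f_\infty\|_{L^2}\leq CH(t)^\theta$ by
\eqref{eq:L1} and \eqref{eq:speed}. Hence this distance decays exponentially if
$\theta=\frac12$, and it is $O(t^{-\theta/(1-2\theta)})$ if $\theta<\frac12$.
\end{remark}

\appendix

\section{Two classical theorems}

\begin{thm}[{\L ojasiewicz \cite{Loj}; see also \cite[Proposition 6.8]{BM}}]
\label{thm:Loj}
Let $g$ be real analytic on an open subset of $\R^m$ containing $a_0$. There are
$C>0$ and $\theta\in(0,\frac12]$ such that
$|g(a)-g(a_0)|^{1-\theta}\leq C|\nabla g(a)|$ for all $a$ in a neighbourhood of
$a_0$.
\end{thm}

\begin{thm}[{see \cite[Chapter 1, Section 8]{CL}}]\label{thm:ODE}
Let $F:\R^m\to\R^m$ be a polynomial map. The maximal solution $y(s;y_0)$ of
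$y'=F(y)$, $y(0)=y_0$, is a real analytic function of $(s,y_0)$ on its open
domain of definition.
\end{thm}

\section{Calculation of the first variation}\label{app:var}

We include this standard computation for completeness. Let $f(t,\cdot)$ be a
smooth family of regular curves satisfying \eqref{eq:bc}, and let
$v=\partial_tf$. Then
\[
\partial_t\diff s=(\tau\cdot\partial_sv)\diff s,\qquad
\partial_t\tau=\nabla_sv,\qquad
\partial_t\Kapp=\partial_s\partial_t\tau-(\tau\cdot\partial_sv)\Kapp .
\]
Both $v$ and $\partial_t\tau$ vanish at the endpoints. Two integrations by parts
and \eqref{eq:forced} give
\begin{equation}\label{eq:firstvar}
\begin{split}
\frac{\diff}{\diff t}\E_\lambda(f)
&=\int_I\Big(\Kapp\cdot\partial_s\partial_t\tau
-\big(\tfrac12|\Kapp|^2-\lambda\big)\tau\cdot\partial_sv\Big)\diff s\\
&=-\int_IP\cdot\partial_sv\diff s
=\int_I\nabla_{L^2}\E_\lambda(f)\cdot v\diff s .
\end{split}
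\end{equation}

\end{document}
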